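\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{The diffuse interface of Allen--Cahn minimizers:\\
short proofs of connectivity and fine structure.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fusco proved that, under natural conditions on the domain and on the Dirichlet
datum, a minimizer of the vector Allen--Cahn energy has a connected diffuse
interface. We prove this theorem in about a page, from one comparison map and the
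Mayer--Vietoris sequence. No regularity of the interface is needed.

We then give a direct proof of his description of planar minimizers with connected
phases, after making explicit the conditions that its original proof uses. A
bounded number of short cuts divides the interface into two-phase pieces, and the
coarea formula produces a network of almost minimal weighted length.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded smooth domain and let
$u=u^\epsilon$ minimize
\begin{equation}\label{min}
J(v)=\int_\Omega e(v)\,dx,\qquad e(v)=\frac\epsilon2|\nabla v|^2+\frac1\epsilon W(v),
\end{equation}
among the maps $v\in H^1(\Omega;\R^m)$ with a given smooth trace
$v_0=v_0^\epsilon$. The basic hypotheses are those of Fusco \cite{F}.
\begin{description}
\item[$h_1$] $W\geq0$ is smooth, its zeros form a finite set $A$ with $N\geq2$
elements, $W_{zz}$ is positive definite on $A$, and $W_z(z)\cdot z>0$ for large $|z|$.
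\item[$h_2$] $|v_0|+\epsilon|\nabla v_0|$ is bounded uniformly in $\epsilon$.
\end{description}
By truncation and elliptic regularity, $u$ is continuous on $\bar\Omega$ and is a
classical solution of $\epsilon^2\Delta u=W_z(u)$. Using $h_1$, fix
$0<\delta_0<\frac12\min_{a\neq b}|a-b|$ such that
\begin{equation}\label{incr}
s\mapsto W(a+s\nu)\ \text{ is strictly increasing on }[0,2\delta_0],\qquad a\in A,\ |\nu|=1 .
\end{equation}
For $0<\delta<\delta_0$ the phases, their traces and the diffuse interface are
\[
\Omega_a=\{x\in\bar\Omega:|u(x)-a|\leq\delta\},\qquad
\Gamma_a=\Omega_a\cap\partial\Omega,\qquad
\sI=\bar\Omega\setminus\bigcup_{a\in A}\Omega_a .
\]
The phases are compact and pairwise disjoint. Put
$\tilde A=\{a\in A:\Gamma_a\neq\emptyset\}$.

\begin{theorem}\label{connect}
Assume $h_1$ and $0<\delta<\delta_0$. Suppose that $\partial\Omega$ is connected and
that, for each $a\in\tilde A$,
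\begin{enumerate}
\item if $n=2$, then $\Gamma_a$ is an arc;
\item if $n>2$, then $\delta$ is a regular value of $|v_0-a|$ and the boundary
$\partial\Gamma_a$ of $\Gamma_a$ in $\partial\Omega$ is connected.
\end{enumerate}
Then $\bar\Omega\setminus\bigcup_i\omega_i$ is connected for every family
$\{\omega_i\}$ of components of $\bar\Omega\setminus\sI$. This applies to $\sI$ and
to each $\bar\Omega\setminus\Omega_a$.
\end{theorem}

This is \cite[Theorem 1.1]{F} with two hypotheses removed: $h_2$, and the
requirement that $\delta$ be a regular value in the interior. The proof in \cite{F}
shows that each $\omega_i$ has a connected boundary, and then reroutes an arc around
the $\omega_i$ one at a time. This needs tubular neighborhoods, and a separate
construction where $\partial\sI$ meets $\partial\Omega$. We argue instead that no
single phase separates two points of $\sI$, and that disjoint closed sets which do
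not separate individually cannot separate jointly.

Both ingredients are known. The first is the variational maximum principle of
Alikakos and Fusco \cite{AF}, which is also used in \cite{F} (see \cite{So} for
another proof). We prove the form we need with their comparison map. The second is
the classical Phragm\'en--Brouwer property of simply connected spaces. An earlier
connectivity theorem, for stable scalar solutions with a mass constraint in strictly
convex domains, was obtained by Sternberg and Zumbrun \cite{SZ} by different methods.

We turn to the planar theory. Let $n=2$, keep the hypotheses of Theorem
\ref{connect}, and suppose that $\tilde N=\sharp\tilde A\geq2$. Then
$\partial\Omega\cap\sI$ consists of $\tilde N$ open arcs $I_a$, $a\in\tilde A$, which
we call \emph{gaps}. A \emph{network} is a finite plane graph $\sG\subset\bar\Omega$
with simple rectifiable arcs and the following properties. It meets $\partial\Omega$
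exactly at one \emph{end point} $q_a$ in each gap. The end points have degree one and
all other vertices have degree three. Finally, $\sG$ cuts $\Omega$ into $N$ Jordan
domains, and the corresponding components $S_a$, $a\in A$, of
$\bar\Omega\setminus\sG$ satisfy $\Gamma_a\subset S_a$. These are the free networks of
\cite{F}. By Euler's formula they have $2(N-1)-\tilde N$ triple points. Set
\[
d_W(z,z')=\inf_{\gamma\text{ from }z\text{ to }z'}\int\sqrt{2W(\gamma)}\,|\gamma'|,
\qquad\sigma_{ab}=d_W(a,b),
\]
\[
\sF(\sG)=\sum_{\{a,b\}}\sigma_{ab}\,|\partial S_a\cap\partial S_b|,\qquad
\mu=\inf_{\sG}\sF(\sG).
\]
Here $|\cdot|$ denotes length for curves and area for regions. We write
\[\eta=\epsilon^{1/3},\]
and $c,C$ denote positive constants independent of $\epsilon$. As in
\cite[Theorem 5.1]{F} we assume
\begin{description}
\item[$h_3$] $\delta=\kappa\epsilon^{1/6}$ with $\kappa>0$ fixed, $|I_a|\leq C\eta$
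for $a\in\tilde A$, and each phase $\Omega_a$ is connected or empty.
\end{description}

\begin{theorem}\label{network}
In this planar setting assume $h_1$--$h_3$ and let $\epsilon$ be small. For any
$q_a\in I_a$ there are a network $\sG$ with these end points, and at most $N$ compact
sets $H_j$, such that
\begin{gather}
\sF(\sG)+c\sum_j\diam H_j\leq J(u)+C\eta,\label{LB}\\
\Omega_b\cap S_a\subset\bigcup_jH_j\qquad\text{for }b\neq a.\label{sep}
\end{gather}
\end{theorem}

From this we deduce the fine structure theorem \cite[Theorem 5.1]{F}, with the same
exponent. Its statement, Theorem \ref{fine} below, includes a condition on $v_0$ that
is used but not stated in \cite{F}.

The plan of matching upper and lower bounds is Fusco's. So are the choice of $\delta$
and the observation that discs contained in $\sI$ are small. In \cite{F}, however,
the lower bound requires a separating network inside $\sI$ (Theorem 1.2 there), a
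shortest such network together with its regularity, and an induction controlling the
overlap of its normal fibers. We neither use nor reprove these intermediate results.
We apply the coarea formula to $d_W(a,u)$, in the manner of Modica \cite{M} and Baldo
\cite{B}, once $\sI$ has been cut into two-phase pieces. For the triod and the cross,
sharp lower bounds have been obtained by slicing, without connectivity assumptions,
in \cite{AG} and \cite{AFG}.

Section \ref{s2} contains the whole proof of Theorem \ref{connect} and is independent
of the rest. Theorem \ref{network} is proved in Section \ref{s3}, and the fine
structure theorem in Section \ref{s4}. The upper bound is in the Appendix.

\section{Proof of Theorem \ref{connect}.}\label{s2}

Since $\bar\Omega$ is locally path connected, the components of its relatively open
subsets are relatively open and path connected.

\begin{lemma}\label{max}
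For each $a\in A$, every component of $\bar\Omega\setminus\Omega_a$ meets
$\partial\Omega$.
\end{lemma}
\begin{proof}
Suppose that a component $D$ lies in $\Omega$. Then $D$ is open, and $r=|u-a|$
satisfies $r>\delta$ in $D$ and $r=\delta$ on $\partial D$. Define
\[
w=a+\frac{(2\delta-r)^+}{r}\,(u-a)\ \text{ in }D,\qquad w=u\ \text{ elsewhere}.
\]
The difference $w-u$ belongs to $H^1(D)\cap C(\bar D)$ and vanishes on $\partial D$.
Hence it belongs to $H^1_0(D)$, and $w$ is admissible. In polar coordinates about
$a$, passing from $u$ to $w$ multiplies radial derivatives by $-1$ or $0$ and angular
derivatives by $(2\delta-r)^+/r\leq1$. Thus $|\nabla w|\leq|\nabla u|$. Moreover
$W(w)=0$ on $D\cap\{r\geq2\delta\}$, and by \eqref{incr} $W(w)<W(u)$ on the nonempty
open set $D\cap\{r<2\delta\}$. So $J(w)<J(u)$, a contradiction.
\end{proof}

\begin{lemma}[Phragm\'en--Brouwer]\label{PB}
Let $X$ be $\R^n$ or a closed topological disc, and let $K_1,\dots,K_N\subset X$ be
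closed and pairwise disjoint. If $x$ and $y$ are joined by a path in each
$X\setminus K_j$, then they are joined by a path in $X\setminus\bigcup_jK_j$.
\end{lemma}
\begin{proof}
By induction we may take $N=2$. The open sets $U_j=X\setminus K_j$ cover $X$, so the
Mayer--Vietoris sequence \cite[\S2.2]{H}
\[0=H_1(X)\to H_0(U_1\cap U_2)\to H_0(U_1)\oplus H_0(U_2)\]
is exact. The class $[x]-[y]$ is mapped to zero and therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connect}]
If $\sI=\emptyset$ there is nothing to prove. We first show that $\sI$ is connected.

1. Let $n=2$. Each $\partial\Omega\setminus\Gamma_a$ is connected, so each
$\bar\Omega\setminus\Omega_a$ is path connected by Lemma \ref{max}. Lemma \ref{PB} in
the disc $X=\bar\Omega$ shows that $\sI$ is connected.

2. Let $n>2$, $x\in\sI$ and $y\notin\bar\Omega$. The exterior of $\Omega$ is path
connected, since each of its points can be joined to an outer collar of the connected
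hypersurface $\partial\Omega$. By Lemma \ref{max}, for each $a$ we can go from $x$ to
$\partial\Omega$, and from there to $y$, without meeting $\Omega_a$. By Lemma \ref{PB}
in $X=\R^n$, some path from $x$ to $y$ misses all the phases. Stopping it at
$\partial\Omega$, we see that every component of $\sI$ meets $\partial\Omega$.

It remains to check that $\sI\cap\partial\Omega$ is connected. Suppose it is the union
of two disjoint nonempty relatively open sets. By (ii), for small $t$ the collar
$\{\delta<|v_0-a|<\delta+t\}\cong\partial\Gamma_a\times(0,t)$ is connected, so it lies
in one of them. Add $\Gamma_a$ to that one, for each $a\in\tilde A$. Both sets stay
open, and they now disconnect $\partial\Omega$, which is impossible.

3. Every component $\omega$ of $\bar\Omega\setminus\sI$ meets $\bar\sI$: follow a path
from $\omega$ to $\sI$ up to its first point in $\bar\sI$. Hence $\sI\cup\omega$ is
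connected, and so is the union of $\sI$ with any family of such components. The set
$\bar\Omega\setminus\bigcup_i\omega_i$ is a union of this kind.
\end{proof}

\section{Proof of Theorem \ref{network}.}\label{s3}

By $h_1$ and $h_2$ we have $|u|\leq C$. Interpolating between $v_0$ and a zero of $W$
in a boundary layer of width $\epsilon$ gives $J(u)\leq C$. On bounded sets $W(z)$ is
comparable to $\dist(z,A)^2$, so
\begin{equation}\label{area}
|\sI|\leq C\epsilon/\delta^2\leq C\eta^2 .
\end{equation}
Let $\rho$ be the signed distance from $\partial\Omega$, positive in $\Omega$, and put
$D_t=\{\rho>t\}$. Fix $r_0>0$ such that $\rho$ is smooth on $\{|\rho|\leq r_0\}$. We
say that two regions \emph{border} each other if their boundaries share a segment.

\begin{lemma}\label{cut}
Let $0<\tau<\eta^2$. There are disjoint compact polygonal sets $P_a$ with connected
interiors, one for each nonempty phase, and a finite union of segments $T$ with
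$|T|\leq C\eta$, such that
\begin{enumerate}
\item $\Omega_a$ lies in the interior of $P_a$, and $P_a\cap\bar\Omega$ lies within
distance $\tau$ of $\Omega_a$;
\item each component of $\Omega\setminus(T\cup\bigcup_aP_a)$ borders at most two of
the $P_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. \emph{A triangulation with small triangles.} Enlarge one phase $\Omega_a$,
$a\in\tilde A$, by the ring $\{-r_0\leq\rho\leq-\tau\}$ and a normal segment joining
it to $\Gamma_a$. The phases are still disjoint, compact and connected. By
\eqref{area} they now cover $D_{-r_0}$ up to an area $C\eta^2$. Take a square lattice
whose mesh is much smaller than $\tau$ and than the distances between the phases. Let
$P_a$ be the union of the closed squares that meet phase $a$. Then (i) holds. Let $V$
be the set of corners of all these squares, and give color $a$ to the corners in $P_a$.

Take a Delaunay triangulation of $V$ \cite[Ch.~9]{BCKO}. This is a triangulation of
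the convex hull of $V$, with vertex set $V$, in which no open circumdisc contains a
point of $V$. Two points of $V$ are joined by an edge whenever they lie on the
boundary of a closed disc containing no other point of $V$. In particular the sides
of our squares are edges, so each $P_a$ is a union of triangles.

An open disc that misses $V$ and whose closure meets $\bar\Omega$ has radius at most
$C\eta$. Otherwise it would contain a disc in $D_{-r_0}$ that misses the phases and
violates the area bound. For the same reason no half-plane has these two properties.
Therefore the triangles cover $\bar\Omega$, and those that meet $\bar\Omega$ have
diameter at most $C\eta$. From now on we consider only these triangles and their
edges.

2. \emph{The cuts.} For given distinct $a,b,c$, at most two triangles have vertices of
these three colors. Indeed, if there were three, joining their barycenters to their
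vertices and contracting the connected sets $P_a,P_b,P_c$ would give a plane
embedding of the nonplanar graph $K_{3,3}$. Put in $T$ the edges of all three-colored
triangles.

Next, for each ordered triple $(a,b,c)$ of distinct colors, consider the edges $\ell$
with both ends of color $a$ such that $P_a\cup\ell$ separates $P_b$ from $P_c$ in
$\R^2$. If there are any, put \emph{one} of them in $T$. Then $T$ has at most $2N^3$
edges, so $|T|\leq C\eta$.

3. \emph{Proof of (ii).} Let $U$ be a component. If $U$ lies in a three-colored
triangle, it borders no $P_a$. Otherwise it meets no such triangle. If $U$ borders
$P_a$, some triangle meeting $U$ has a vertex of color $a$. So it suffices to show
that the triangles meeting $U$ carry at most two colors in all.

Suppose not. Since $U$ is connected, there is a sequence $\Delta_0,\dots,\Delta_k$ of
these triangles that carries three colors and in which consecutive triangles share an
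edge meeting $U$. Take a shortest one; then $k\geq1$. The subsequences
$\Delta_0,\dots,\Delta_{k-1}$ and $\Delta_1,\dots,\Delta_k$ carry at most two colors
each, and both carry the colors of the edge $\ell=\Delta_0\cap\Delta_1$. Hence their
colors are $\{a,b\}$ and $\{a,c\}$ for some distinct $a,b,c$. It follows that both
ends of $\ell$ have color $a$, that $\Delta_0$ has a vertex of color $b$ and does not
occur again, and that $\Delta_k$ has a vertex of color $c$.

Join these two vertices by a path through the barycenters of the $\Delta_i$ and the
midpoints of the shared edges. The path misses $P_a$ and crosses $\ell$ exactly once.
Closing $\ell$ to a Jordan curve by a polygonal arc in $P_a$, we see that
$P_a\cup\ell$ separates $P_b$ from $P_c$. So $T$ contains an edge $\ell'$ chosen for
$(a,b,c)$. But $\ell'$ does not meet $U$, so our path joins $P_b$ to $P_c$ outside
$P_a\cup\ell'$. This is a contradiction.
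\end{proof}

\begin{proof}[Proof of Theorem \ref{network}]
We label $\bar\Omega$ by elements of $A$, in stages, so that the region carrying each
label always has connected interior.

1. \emph{The phases and the boundary.} The functions $\varphi_a=d_W(a,u)$ are
continuous on $\bar\Omega$ and locally Lipschitz in $\Omega$, with
$|\nabla\varphi_a|\leq\sqrt{2W(u)}\,|\nabla u|\leq e(u)$. On $\Omega_b$ we have
$\varphi_b\leq C\delta^2\leq C\eta$. Apply Lemma \ref{cut} with $\tau$ so small that
\begin{equation}\label{phi}
\varphi_a\leq C\eta\ \text{ on }P_a\cap\bar\Omega,\qquad
\varphi_a\geq\sigma_{ab}-C\eta\ \text{ on }P_b\cap\bar\Omega .
\end{equation}
Let $Q$ be an open polygon finely inscribed in an inner parallel curve very close to
$\partial\Omega$. The normals at the points $q_a$ cut the collar
$\bar\Omega\setminus Q$ into pieces $Y_a\supset\Gamma_a$, $a\in\tilde A$. Put
$Y_a=\emptyset$ for the other $a$. If first $\tau$ and then the width of the collar
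are small enough, $Y_a$ misses $P_b$ for $b\neq a$. Moreover
$\partial Q\setminus\bigcup_aP_a$ runs along the gaps, so it has length at most
$C\eta$.

Give label $a$ to $Y_a\cup(P_a\cap\bar\Omega)$. This set has connected interior.
Indeed $P_a\subset Q$ if $a\notin\tilde A$, while for $a\in\tilde A$ each component of
$\Omega\cap\operatorname{int}P_a$ reaches $\partial\Omega$ and so overlaps $Y_a$.

2. \emph{The interface.} Choose piecewise affine functions $\psi_a$ on $\bar Q$ that
are within $\eta$ of $\varphi_a$, both uniformly and in $W^{1,1}$. On $\bar Q$ they
also satisfy \eqref{phi}, with a larger $C$. Let $U$ be one of the finitely many
components of $Q\setminus(T\cup\bigcup_aP_a)$. It borders at most two of the $P_a$.

Suppose that $U$ borders $P_a$ and $P_b$. By the coarea formula there is
$t\in(C\eta,\sigma_{ab}-C\eta)$ such that $L_U=U\cap\{\psi_a=t\}$ is a finite union of
segments and
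\[(\sigma_{ab}-2C\eta)\,|L_U|\leq\int_U|\nabla\psi_a| .\]
By \eqref{phi}, no component of $U\setminus L_U$ borders both $P_a$ and $P_b$. Give
label $a$ to those that border $P_a$ and label $b$ to those that border $P_b$. Give
the others, one at a time, the label of a bordering component of $U\setminus L_U$ that
already has one. Inside $U$ the label now jumps only across $L_U$, and only between
$a$ and $b$.

If $U$ borders only $P_a$, give it label $a$. Finally, give the sets $U$ that border
no $P_a$, one at a time, the label of a bordering region that already has one.

Each label has spread only across shared segments, so the region $R_a$ with label $a$
has connected interior. Outside the sets $L_U$, jumps occur only on $T$, on
$\partial Q\setminus\bigcup_aP_a$ and on the short normals, whose total length is at
most $C\eta$. The sets $U$ are disjoint and $J(u)\leq C$. Hence
\begin{equation}\label{part}
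\sum_{\{a,b\}}\sigma_{ab}|\partial R_a\cap\partial R_b|
\leq(1+C\eta)\big(J(u)+N\eta\big)+C\eta\leq J(u)+C\eta .
\end{equation}
The jump set is at positive distance from the phases, and $\Omega_a\subset R_a$.

3. \emph{The network.} Wherever more than three jump segments meet, give a tiny disc
to one of the adjacent regions. This preserves the properties above and leaves only
triple points. Each nonempty $\bar R_a$ is now a compact connected planar surface,
that is, a closed Jordan domain with finitely many holes.

Keep the regions that do not lie in a hole of another region, and fill their holes.
The regions $R_a$, $a\in\tilde A$, are kept because they reach $\partial\Omega$. Let
$H_j$ be the closures of the filled holes. Each contains a whole region, so there are
at most $N$ of them. Filling deletes the jump curves $\partial H_j$ and everything
inside them, and changes no other jump. It therefore lowers the left side of
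\eqref{part} by at least $c\sum_j\diam H_j$.

Now $\Omega$ is divided into Jordan domains. For each missing label, insert a tiny
disc with that label, centered at an interior point of a jump arc. The jump set
becomes a network with end points $q_a$, and it satisfies \eqref{LB}. Each phase
$\Omega_b$ lies either in $S_b$ or in some $H_j$, which gives \eqref{sep}.
\end{proof}

\section{The fine structure of $u^\epsilon$.}\label{s4}

We keep the planar setting and add two hypotheses.
\begin{description}
\item[$h_4$] For $a\neq b$, $\sigma_{ab}$ is the energy of a solution $u_{ab}$ of
$u_{ab}''=W_z(u_{ab})$ on $\R$ going from $a$ to $b$.
\item[$h_5$] $v_0=a$ at the points of $\Gamma_a$ at distance more than $C\eta$ from
the gaps.
\end{description}
Hypothesis $h_4$ is that of \cite{F}, with the connections understood to be minimizing,
as the lower bound there requires. We do not need the strict triangle inequality.
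Hypothesis $h_5$ is not listed in \cite[Theorem 5.1]{F}, but the comparison map of
\cite[Lemma 6.1]{F} is admissible only for such data. Some condition of this kind is
needed: at boundary points, estimate \eqref{stru} below forces $v_0$ to be
exponentially close to $A$ away from the network, and $|v_0-a|\leq\delta$ does not
ensure this.

For networks with the same labelled graph and parametrized arcs $\gamma_i,\gamma_i'$,
let $d(\sG,\sG')=\sum_i\|\gamma_i-\gamma_i'\|_\infty$, with the infimum taken over
parametrizations. A \emph{free minimizer} is a limit $\sG_f$ of networks for this
distance with $\sF(\sG_f)=\mu$. Its arcs may touch or collapse, and their lengths are
counted with multiplicity. Its face $S_{a,f}$ consists of the points of
$\bar\Omega\setminus\sG_f$ that eventually lie in the face $S_a$ of the approximating
networks. Let $\sH_f$ be the set of free minimizers. We call it \emph{nondegenerate}
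if it is nonempty and, for some choice of end points, all networks with those end
points satisfy
\begin{equation}\label{nd}
\sF(\sG)-\mu\geq c_0\min\{d_0,d(\sG,\sH_f)\}^2,
\end{equation}
with $c_0,d_0>0$ independent of $\epsilon$. This holds as soon as one free minimizer
is nondegenerate in the sense of \cite[Section 4]{F}, where the constants are also
used uniformly in $\epsilon$.

\begin{theorem}\label{fine}
Assume $h_1$--$h_5$ and let $\epsilon$ be small. Then $|J(u)-\mu|\leq C\eta$, and the
network $\sG$ of Theorem \ref{network} satisfies $\sF(\sG)\leq\mu+C\eta$ and
\begin{equation}\label{exp}
|u(x)-a|\leq Ce^{-\frac c\epsilon(\dist(x,\sG)-C\epsilon^{1/3})^+},
\qquad x\in S_a,\ a\in A.
\end{equation}
If $\sH_f$ is nondegenerate, there is $\sG_f\in\sH_f$ such that
\begin{equation}\label{stru}
|u(x)-a|\leq Ce^{-\frac c\epsilon(\dist(x,\sG_f)-C\epsilon^{1/6})^+},
\qquad x\in S_{a,f},\ a\in A.
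\end{equation}
\end{theorem}

\begin{proof}
1. Lemma \ref{UB} gives $J(u)\leq\mu+C\eta$. Together with \eqref{LB} and
$\mu\leq\sF(\sG)$, this proves the two energy estimates and shows that
$\diam H_j\leq C\eta$.

2. We claim that, for a large constant $L$,
\begin{equation}\label{claim}
x\in S_a,\quad\dist(x,\sG)\geq L\eta\qquad\Longrightarrow\qquad x\in\Omega_a .
\end{equation}
Let $B_t=\{y\in\bar\Omega:|y-x|<t\}$. This set is connected for small $t$, because
$\partial\Omega$ is smooth. There are at most $N$ sets $H_j$, each of diameter at most
$C\eta$. So there is $r\leq C_1\eta$, with $C_1$ independent of $L$, such that the
annulus $B_{r+2\eta}\setminus B_r$ misses all of them. If $L$ is large, then
$B_{r+3\eta}\subset S_a$, and $u=a$ on $B_{r+3\eta}\cap\partial\Omega$ by $h_3$ and
$h_5$. By \eqref{sep} the annulus lies in $\Omega_a\cup\sI$, and hence
\begin{equation}\label{coer}
W(u)\geq c\delta^2|u-a|^2\qquad\text{on }B_{r+2\eta}\setminus B_r .
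\end{equation}

We use Widman's hole filling argument \cite{W}. Put $E(t)=\int_{B_t}e(u)$. For
$r\leq t\leq r+2\eta-\epsilon$ take a cut-off $0\leq\zeta\leq1$ with $\zeta=0$ on
$B_t$, $\zeta=1$ outside $B_{t+\epsilon}$ and $|\nabla\zeta|\leq1/\epsilon$. The map
$a+\zeta(u-a)$ is admissible, so minimality and \eqref{coer} give
\[
E(t+\epsilon)\leq\int_{B_{t+\epsilon}\setminus B_t}
\Big(\epsilon|\nabla u|^2+\frac C\epsilon|u-a|^2\Big)
\leq\frac C{\delta^2}\big(E(t+\epsilon)-E(t)\big).
\]
Thus $E(t)\leq(1-c\delta^2)E(t+\epsilon)$. After $\lfloor\eta/\epsilon\rfloor$
iterations we obtain
\begin{equation}\label{tiny}
E(r+\eta)\leq C\exp(-c\epsilon^{-1/3}).
\end{equation}
Elliptic estimates at scale $\epsilon$, with constant boundary values, give
$|\nabla u|\leq C/\epsilon$ on $B_{r+\eta}$. If $y\in\sI\cap B_{r+\eta/2}$, then
$W(u)\geq c\delta^2$ within distance $c\epsilon\delta$ of $y$. This gives
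$E(r+\eta)\geq c\epsilon\delta^4$, contrary to \eqref{tiny}. So the connected set
$B_{r+\eta/2}$ lies in a single phase. It meets the annulus, so this phase is
$\Omega_a$, and \eqref{claim} follows.

3. Let $x\in S_a$ and $R=\dist(x,\sG)-L\eta$. If $R\leq0$, then \eqref{exp} holds
because $u$ is bounded. If $R>0$, then $S_a\cap B_R\subset\Omega_a$ by \eqref{claim}.
On $S_a\cap B_R$ the function $g=|u-a|^2$ is therefore at most $\delta^2$, vanishes at
the points of $\partial\Omega$, and satisfies
\[\epsilon^2\Delta g\geq2(u-a)\cdot W_z(u)\geq2k^2g\]
for some $k>0$ depending only on $W$. The function
$\bar g(y)=\delta^2\cosh(k|y-x|/\epsilon)/\cosh(kR/\epsilon)$ satisfies
$\epsilon^2\Delta\bar g\leq2k^2\bar g$. The maximum principle gives
$g(x)\leq\bar g(x)\leq2\delta^2e^{-kR/\epsilon}$, which proves \eqref{exp}.

4. Give $\sG$ the end points for which \eqref{nd} holds. Since
$\sF(\sG)-\mu\leq C\eta$, there is $\sG_f\in\sH_f$ with
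$d(\sG,\sG_f)\leq C\epsilon^{1/6}$. Move the arcs of $\sG_f$ linearly to those of
$\sG$, letting the end points slide in the gaps. This homotopy stays within
$C\epsilon^{1/6}$ of $\sG_f$. It therefore preserves the winding number of the
boundary of each face about any point of $\Omega$ farther from $\sG_f$. Thus every
$x\in S_{a,f}$ with $\dist(x,\sG_f)>C\epsilon^{1/6}$ belongs to $S_a$, and
$\dist(x,\sG)\geq\dist(x,\sG_f)-C\epsilon^{1/6}$. Now \eqref{exp} gives \eqref{stru}.
\end{proof}

\section{Appendix}

The arcs of an almost minimizing network may come arbitrarily close to each other and
to $\partial\Omega$. To make room for the transition layers, we move the jumps onto a
controlled number of lines and then open each line into a strip. The opening is done
with Moreau's proximal map \cite{Mo}. The resulting tiling is akin to de Bruijn's
dual of a line arrangement \cite{dB}.

\begin{lemma}\label{UB}
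Under the hypotheses of Theorem \ref{fine}, $J(u)\leq\mu+C\eta$.
\end{lemma}
\begin{proof}
By \eqref{LB}, $\mu\leq C$. Take a network $\sG$ with $\sF(\sG)\leq\mu+\eta$, and put
$s=\sqrt\eta$. The \emph{cost} of a piecewise constant map $\chi:D_{-r_0}\to A$ is the
$\sigma$-weighted length of its jump set in $D_{-\eta}$.

1. \emph{Leaving the boundary.} Since $\rho$ is $C^2$ near $\partial\Omega$ and
$s^2=\eta$, there is a constant $\Lambda$ such that every subset of
$\bar D_{\Lambda\eta}$ of diameter at most $2s$ has its convex hull in $D_{2\eta}$.
For the same reason there is a polygon $Q$, inscribed in $\{\rho=3\eta/2\}$, with at
most $C/s$ sides and $D_{2\eta}\subset Q\subset D_\eta$.

Push $\bar\Omega$ along the normals onto $\bar D_{\Lambda\eta}$ by a
$(1+C\eta)$-Lipschitz diffeomorphism. Let $\chi=a$ on the image of $S_a$, and extend
$\chi$ outwards so that it is constant on normals. Its jump set consists of the image
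of $\sG$ and $\tilde N$ normal segments. Its cost is at most $\mu+C\eta$. Call the
images of the vertices of $\sG$ \emph{special}; there are at most $2N$ of them.

2. \emph{Reduction to few lines.} We use two operations on open rectangles $R$ of
diameter at most $2s$. Neither changes $\chi$ outside $Q$.

To \emph{erase} $R$ is to make $\chi$ constant on $R\cap Q$. This deletes the jumps in
$R\cap Q$ and creates jumps of length at most $C\diam R$.

If the jump set in $R$ consists of finitely many disjoint arcs with ends on
$\partial R$, to \emph{straighten} $R$ is to replace each arc by its chord, keeping
the labels of the regions between them. The chords do not cross, since $R$ is convex
and the arcs do not cross. The cost does not increase: chords are no longer than arcs,
and where chords fall on $\partial R$ the triangle inequality for $\sigma$ applies. The
normal segments are already straight. Labels change only in the convex hulls of the
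other arcs, hence only in $D_{2\eta}$.

By averaging over translations, choose a square grid of mesh $s$ that misses the
special points and meets the jump set in at most $C/s$ points. Consider the squares
that meet $Q$, and straighten those without special points. Let $R$ be one of the
remaining squares, of which there are at most $2N$. If erasing $R$ lowers the cost,
erase it. If not, the jump set in $R$ has length at most $Cs$. In that case subdivide
$R$ by a grid of mesh $\eta$ that misses the special points and meets the jump set in
at most $Cs/\eta=C/s$ points. Erase the cells that contain special points and
straighten the others.

The new $\chi$ has cost at most $\mu+C\eta$. Its jump set $\Sigma$ lies on grid lines,
chords, sides of $Q$ and the normal segments. It is therefore covered by distinct
lines $\ell_i=\{x\cdot\nu_i=c_i\}$, $|\nu_i|=1$, $1\leq i\leq M$, with
$M\leq C/s=C\epsilon^{-1/6}$.

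3. \emph{Opening the lines.} Put $h=\epsilon^{5/6}$. For $y\in\R^2$ let $p(y)$ be the
minimizer of the strictly convex function
$x\mapsto\frac12|x-y|^2+h\sum_i\dist(x,\ell_i)$. The map $p$ is continuous, and
\[
p(y)=x\quad\Longleftrightarrow\quad
y\in x+h\sum_i\operatorname{sign}(x\cdot\nu_i-c_i)\,\nu_i,
\qquad\operatorname{sign}0=[-1,1].
\]
Hence $|p(y)-y|\leq Mh<\eta/4$ for small $\epsilon$. The preimage of a cell of the line
arrangement is a translate of that cell. The preimage of an open edge
$\gamma\subset\ell_i$ is a translate of the rectangle
$\{x+t\nu_i:x\in\gamma,\ |t|\leq h\}$. The preimage of a vertex lying on $k$ lines is
contained in a disc of radius $kh$.

By $h_1$, $u_{ab}$ and its derivative converge exponentially at $\pm\infty$. Cutting
off $u_{ab}(t/\epsilon)$ near $t=\pm h$ gives a bounded $C/\epsilon$-Lipschitz profile
on $[-h,h]$, going from $a$ to $b$, with energy at most $\sigma_{ab}+\eta$. For
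$y\in D_{-\eta/2}$ set $v(y)=\chi(p(y))$ if $p(y)\notin\Sigma$. On the rectangle of an
edge across which $\chi$ jumps from $a$ to $b$, let $v$ be this profile as a function
of $t$. This defines $v$ outside the preimages of the vertices lying on $\Sigma$. Where
it is defined, $v$ is locally $C/\epsilon$-Lipschitz and has total energy at most
$\mu+C\eta$.

4. \emph{Filling in.} Let $Z$ be the union of these preimages and of the points of
$\partial\Omega$ within $C\eta$ of the end points of $\sG$. If $C$ is large, then
$v=v_0$ on $\partial\Omega\setminus Z$, by $h_5$ and because $\chi$ was not changed
outside $Q$. Two lines meet at most once, so $\sum k^2\leq2\sum k(k-1)\leq2M^2$, the
sums being over the vertices. The $\epsilon$-neighborhood $Z_\epsilon$ of $Z$
therefore satisfies
\[|Z_\epsilon|\leq CM^2h^2+C\epsilon\eta\leq C\epsilon\eta .\]

Let $w=v$ on $\bar\Omega\setminus Z_\epsilon$ and $w=v_0$ on $\partial\Omega$. This map
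is bounded and $C/\epsilon$-Lipschitz. For two boundary points this follows from $h_2$,
and for points at distance at least $\epsilon$ from boundedness. In the remaining case
the segment joining the two points misses $Z$, and $w=v$ at its ends. Extend $w$ to a
bounded $C/\epsilon$-Lipschitz map on $\bar\Omega$. Then
\[J(u)\leq J(w)\leq\mu+C\eta+\frac C\epsilon|Z_\epsilon|\leq\mu+C\eta .\qedhere\]
\end{proof}

\end{document}
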